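\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\OS}{\Omega^{\mathrm{Spin}}}
\newcommand{\rOS}{\widetilde{\Omega}^{\mathrm{Spin}}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}

\title[Suspensions of simply-connected $6$-manifolds]{Suspension homotopy types of simply-connected $6$-manifolds: classification and realization}
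\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral homotopy type of $\Sigma M$ for every simply-connected closed $6$-manifold $M$, with no hypothesis on torsion or on cohomology operations. We give a normal form, show that its parameters are complete invariants, and decide which parameters occur. The classification extends to all simply-connected $6$-dimensional Poincar\'e duality complexes and to all iterated suspensions. Stably equivalent complexes of this kind become equivalent after two suspensions, but in general not after one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A wedge decomposition of a suspended manifold gives access to its generalized cohomology and its gauge groups, as So and Theriault \cite{ST} showed in dimension four. This paper treats dimension six. Let $M$ be a simply-connected oriented $6$-dimensional Poincar\'e duality complex. Its homology has the form
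\begin{equation}
\begin{tabular}{cccccc}
\toprule
$i$&$2$&$3$&$4$&$0,6$&otherwise\\\midrule
$H_i(M)$&$A=\Z^l\oplus T$&$\Z^d\oplus T$&$\Z^l$&$\Z$&$0$\\\bottomrule
\end{tabular}
\end{equation}
with $T$ finite. We write $T_{\neq2}$ for the odd part of $T$, and $A[2]=\{a\in A:2a=0\}$.

For manifolds, Huang \cite{Huang} decomposed $\Sigma^2M$ when $|T|$ is prime to $6$. Cutler and So \cite{CS} decomposed $\Sigma M$ away from $2$, and Li, Pan and Wu \cite{LPW} did so integrally when $M$ is smooth and $|T|$ is odd. Li and Zhu \cite[Theorem 1.1]{LZ23} proposed a list of the homotopy types of $\Sigma M$ for arbitrary $T$; that list is incomplete, see Remark \ref{rmk}. In \cite{LZ24} they listed the possible types of $\Sigma^3M$, assuming that a secondary operation detecting $2\nu$ vanishes on $H^2(M;\Z/2)$. Both of their papers leave open which types are realized. We remove these hypotheses, work with a single suspension, and settle uniqueness and realization.

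We first fix the building blocks. Let $P^n(q)=S^{n-1}\cup_qe^n$, and for a finite abelian group $G$ let $P^n(G)$ be the corresponding wedge. We use the conventions $\Z/2^\infty=\Z/3^\infty=\Z$, $P^4(2^\infty)=S^3$, $P^5(2^\infty)=S^5$ and $\infty\pm1=\infty$. For $1\le r\le\infty$ and $0<s<\infty$ put
\begin{gather*}
C_r^0=P^4(2^r),\qquad C_r^\infty=P^4(2^r)\cup_{i_3\eta}e^5,\\
C_r^s=\big(P^4(2^r)\vee S^4\big)\cup_{i_3\eta+2^si_4}e^5,
\end{gather*}
where $i_n$ is the inclusion of $S^n$. We call $(r,s)$ the \emph{type} of $C_r^s$, and we order types by
\[(r,s)\succeq(r',s')\iff r\ge r'\text{ and }s\le s'.\]
For $n=4,5$ and finite $r$, fix $\te\in\pi_{n+1}(P^n(2^r))$ which pinches to $\eta$; on $P^5(2^\infty)$ put $\te=\eta$. Let $\nu'$ be the generator of $\pi_6(S^3)\cong\Z/12$ for which $S^3\cup_{\nu'}e^7$ is the Thom space of the $3$-plane bundle over $S^4$ with $p_1=4$. Then $6\nu'=\eta^3$.

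Next we introduce four classes. Let $w_2$ be the second Wu class of $M$, and put $w_3=\Sq^1w_2$ and $\bar w=w_2\cap[M]$.
\begin{itemize}
\item The class $\kappa\in A/3A$ is given by $\ev{x,\kappa}=\ev{x^3,[M]}$ for $x\in H^2(M;\Z/3)$.
\item If $w_3=0$, then $\bar w$ has lifts $\omega\in H_4(M;\Z/4)$. Each defines $c_\omega\in A/2A$ by
\begin{equation}\label{eq:c}
\ev{x,c_\omega}=\ev{x^3,[M]}+\tfrac12\ev{\mathfrak P(x),\omega},\qquad x\in H^2(M;\Z/2),
\end{equation}
where $\mathfrak P$ is the Pontryagin square.
\item If $w_2=0$, a class $e\in H_3(M;\Z/2)$ records the cells to which the top cell is stably attached by $\eta^2$. It vanishes for manifolds.
\item If $w_2=0$ and $e=0$, there is a class $p\in A/(12A+6J)$, where $J\subseteq A$ is the annihilator of $\{x\in H^2(M;\Z/2):x^2=0\}$. For smooth $M$ it is represented by a canonical class $\bar p\in A$ with $2\bar p=\frac{p_1}{2}\cap[M]$.
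\end{itemize}
The classes $e$ and $p$ are defined in Section \ref{sec:top}, and $\bar p$ in Section \ref{sec:p}.

From these we extract discrete invariants. Let $V_r\subseteq H^2(M;\Z/2)$ be the image of $H^2(M;\Z/2^r)$. For $0\le s<\infty$ let $B_s\subseteq H^4(M;\Z/2)$ consist of the reductions of integral classes killed by $2^s$, and let $B_\infty=H^4(M;\Z/2)$. Put
\[U(r,s)=\{x\in V_r:x^2\in B_s\}.\]
Let $h_r$ be the number of cyclic summands $\Z/2^r$ of $A$. The value $\infty$ is allowed in all the maxima below.
\begin{itemize}
\item The numbers $m_{rs}$ are defined by $\dim U(r,s)=\sum_{(r',s')\succeq(r,s)}m_{r's'}$. For $s\ge1$ put $n_s=h_s-\sum_rm_{rs}$.
\item $t$ is the largest index such that some $x\in H^2(M;\Z/3^t)$ has $x^3\not\equiv0\bmod3$. If there is none, $t=0$.
\item $\mu$ is the largest index with $w_2\in V_\mu$ if $w_2\ne0$, and $\mu=0$ if $w_2=0$.
\item $\Lambda$ is the set of maximal types $(r,s)$ such that $c_\omega$ is nonzero on $U(r,s)$. If $\mu=0$ we take $\omega=0$. If $\mu\ne0$ we admit only types with $s+1<\mu$, and take $\omega$ to be the reduction of a class with coefficients $\Z/2^\mu$. In particular $\Lambda=\emptyset$ if $\mu=1$. Let $R$ be the largest first coordinate in $\Lambda$, with $R=0$ if $\Lambda=\emptyset$.
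\item If $p$ is defined, $\rho$ is the largest $r>R+1$ such that some $x\in H^2(M;\Z/2^r)$ has $x^2\equiv0\bmod2$ and $\ev{x,p}\not\equiv0\bmod4$. If there is no such $r$, or if $\mu\neq0$, then $\rho=0$.
\end{itemize}
Write $\mathcal I(M)=(A,d,(m_{rs}),t,\mu,\Lambda,\rho)$, with $A$ taken up to isomorphism.

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be simply-connected closed topological $6$-manifolds.
\begin{enumerate}[1.]
\item There is a homotopy equivalence $\Sigma M\simeq W\cup_\alpha e^7$, where
\begin{gather*}
W=\bigvee^{d}S^4\vee P^4(T_{\ne2})\vee P^5(T_{\ne2})\vee\bigvee_{r,s}\bigvee^{m_{rs}}C_r^s\vee\bigvee_{s\geq1}\bigvee^{n_s}P^5(2^s),\\
\alpha=4\jmath_t\nu'+\sum_{(r,s)\in\Lambda}3\iota_{r,s}\nu'+
\begin{cases}0,&\mu=\rho=0;\\ \iota_{\rho,0}\eta^3,&\rho\ne0;\\ \te\in\pi_6(P^5(2^\mu)),&\mu\ne0.\end{cases}
\end{gather*}
Here $\iota_{r,s}$ is the bottom cell of one copy of $C_r^s$. The map $\jmath_t$ is zero if $t=0$, the bottom cell of one summand $P^4(3^t)$ if $0<t<\infty$, and the bottom cell of any one summand $C_\infty^s$ if $t=\infty$.
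\item $\Sigma M\simeq\Sigma M'$ if and only if $\mathcal I(M)=\mathcal I(M')$.
\item For $n\ge2$, $\Sigma^nM\simeq\Sigma^nM'$ if and only if the two tuples agree after deleting any type $(1,s)$ from $\Lambda$ and replacing $\rho=2$ by $\rho=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:real}
Let $A$ be a finitely generated abelian group and let $d,m_{rs}$ be non-negative integers. A tuple $(A,d,(m_{rs}),t,\mu,\Lambda,\rho)$ equals $\mathcal I(M)$ for a simply-connected closed $6$-manifold $M$ if and only if the following hold. In that case $M$ can be chosen smooth.
\begin{enumerate}[1.]
\item $d$ is even; $\sum_sm_{rs}=h_r$ and $n_r\ge0$ for all $r\geq1$; $t=0$ or $\Z/3^t$ is a direct summand of $A$; and $\Lambda$ consists of pairwise incomparable types with $m_{rs}>0$.
\item If $\mu\ne0$, then $n_\mu>0$, $\rho=0$, and $s+1<\mu$ for all $(r,s)\in\Lambda$.
\item If $\mu=0$, then $m_{rs}=m_{sr}$ for $r,s\ge1$; $r\le s$ for all $(r,s)\in\Lambda$; $m_{rr}$ is even unless $(r,r)\in\Lambda$; and either $\rho=0$, or $\rho>R+1$ and $m_{\rho0}>0$.
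\end{enumerate}
\end{theorem}

For Poincar\'e duality complexes $e$ may be nonzero, and the classification reads as follows.

\begin{theorem}\label{thm:PD}
Let $M,M'$ be simply-connected oriented $6$-dimensional Poincar\'e duality complexes.
\begin{enumerate}[1.]
\item $\Sigma M\simeq\Sigma M'$ if and only if there is a chain homotopy equivalence $\varphi\colon C_*(M)\to C_*(M')$ which commutes with $\Sq^2$ and preserves the fundamental class, $\kappa$, and those of $c,e,p$ that are defined. For $c$ this means $\varphi_*c_\omega=c'_{\varphi_*\omega}$ for all $\omega$.
\item For $n\ge2$, $\Sigma^nM\simeq\Sigma^nM'$ if and only if the same holds with $c$ and $p$ compared modulo the image of $A[2]$.
\end{enumerate}
\end{theorem}

The map $\varphi$ is not required to respect products or Poincar\'e duality.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}[1.]
\item If $M,M'$ as in Theorem \ref{thm:PD} are stably equivalent, then $\Sigma^2M\simeq\Sigma^2M'$. If moreover $A$ has no direct summand $\Z/2$ or $\Z/4$, then $\Sigma M\simeq\Sigma M'$.
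\item There are stably equivalent smooth simply-connected closed spin $6$-manifolds with $A=\Z/4$ whose suspensions are not homotopy equivalent.
\item For each $n\ge1$ there is a smooth simply-connected closed spin $6$-manifold with $A=\bigoplus_{r=1}^n\Z/2^r$ whose suspension has no nontrivial wedge decomposition.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rmk}
The operation $\mathcal P^1$ vanishes on every space listed in \cite[Theorem 1.1]{LZ23}, but not on $\Sigma\CP^3$. That list also lacks the terms $3\iota_{r,s}\nu'$ and the summands $C_r^s$ with $0<s<\infty$, while its cases 1(b) and 1(c) do not occur for manifolds. By Corollary \ref{cor}(3), no complete list can confine the top cell to a summand with a bounded number of cells.
\end{remark}

Several ideas come from earlier work. Cup products are used to restrict the attaching map in \cite{CS}, Hopf invariants and row operations in \cite{LZ23}, and Chang's classification of the skeleton in \cite{LZ24}. The vanishing of $e$ for smooth spin manifolds is classical, see the discussion in \cite{LZ24}. Refinements of $p_1$ and invariants depending on lifts of $w_2$ occur in Zhubr's classification of $6$-manifolds \cite{Zhubr}, and we claim no novelty for $\bar p$ itself. The main new step is to compute the coefficient of $\nu'$ for \emph{every} splitting of the skeleton (Propositions \ref{prop:top} and \ref{prop:p}).

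Section \ref{sec:pre} collects facts on elementary complexes, and Section \ref{sec:top} computes the attaching map of the top cell. Theorem \ref{thm:PD} is proved in Section \ref{sec:PD}, and the other results in Section \ref{sec:mfd}. Section \ref{sec:p}, which depends only on Sections \ref{sec:pre} and \ref{sec:top}, relates $p$ to the Pontryagin class.

\section{Preliminaries}\label{sec:pre}

Spaces and maps are based, and we do not distinguish a map from its homotopy class. We use the low-dimensional homotopy groups of spheres from \cite[Chapter V]{Toda}. In particular, the Toda bracket $\{\eta_3,2,\eta_4\}$ is $\{\pm3\nu'\}$, and $\nu'$ stabilizes to $2\nu$ for a generator $\nu$ of $\pi_3^s\cong\Z/24$. Since $S^3$ is an $H$-space, $(ka)\circ\nu'=k(a\circ\nu')$ for all $a\in\pi_3(Y)$ and $k\in\Z$.

\subsection{Elementary complexes and maps between them}

The \emph{elementary complexes} are $S^4$, the $C_r^s$, the $P^5(2^s)$ with $1\le s\le\infty$, and $P^4(q),P^5(q)$ for odd prime powers $q$. Each is the suspension of a simply-connected complex with at most one $2$-cell. By Chang's theorem \cite{Chang}, every finite $2$-connected complex of dimension at most $5$ is homotopy equivalent to a wedge of elementary complexes.

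\begin{lemma}[cf. \cite{Wh48}]\label{lem:real}
Let $Y,Y'$ be finite complexes whose cells, apart from the base point, have dimensions $3,4,5$. Every map $\varphi$ of reduced cellular chain complexes which commutes with $\Sq^2$ is induced by a cellular map $Y\to Y'$.
\end{lemma}
\begin{proof}
Realize $\varphi$ on the $4$-skeleton by the Hurewicz theorem. The obstruction to an extension inducing $\varphi$ is a $5$-cochain $o$ with values in the kernel of the Hurewicz map on $\pi_4(Y'^{(4)})$. This kernel is $H_3(Y';\Z/2)\cdot\eta$. For each $5$-cell $z$ of $Y$, attach a new cell $e_z$ to $Y'$ along $o(z)$. The map then extends with $z\mapsto\varphi(z)+e_z$. Naturality of the dual operation $\Sq^2_*$ gives $o(z)=\varphi\Sq^2_*z-\Sq^2_*\varphi z=0$ for every mod $2$ cycle $z$. Hence $o$ is a coboundary, and it is removed by changing the map on the $4$-cells by multiples of $\eta$.
\end{proof}

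The evident chain maps therefore give the following maps.
\begin{enumerate}[(a)]
\item $C_r^s\to C_{r'}^{s'}$ for $(r,s)\succeq(r',s')$, of degree $1$ on the bottom cell, and on the $5$-cell if $s\ge1$.
\item $C_r^s\to C_{r'}^0$ for $r'\le r+1$, of degree $2$ on the bottom cell.
\item $P^5(2^\mu)\to P^5(2^s)$ for $\mu\le s$, of degree $1$ on the $5$-cell.
\item $P^5(2^\mu)\to C_r^s$ for $2\le\mu\le s+1$, of degree $2$ on the $5$-cell.
\item $C_\infty^s\to C_\infty^{s'}$, $C_\infty^s\to P^4(3^t)$, and $P^4(3^t)\to P^4(3^{t'})$ for $t\ge t'$, each of degree $4$ on the bottom cell.
\end{enumerate}

\subsection{Attaching maps with trivial cup products}

For a $2$-connected complex $Y$ of dimension at most $5$, let $\pi_6^0(Y)$ consist of those $\xi\in\pi_6(Y)$ for which all products $H^3\otimes H^4\to H^7$ vanish in $Y\cup_\xi e^7$, with all coefficients $\Z/q$. These products are additive in $\xi$, so $\pi_6^0(Y)$ is a subgroup, natural in $Y$. It contains all suspensions, and also the natural subgroup
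\[\Gamma(Y)=\{\gamma\eta:\gamma\in\pi_5(Y)\text{ has trivial Hurewicz image}\}.\]
The full $2$-local groups $\pi_6$ of elementary complexes are computed in \cite{ZP}. We need the subgroup $\pi_6^0$ and the exact order of $i_3\nu'$, so we give a direct argument.

\begin{lemma}\label{lem:groups}
Let $E$ be elementary. Every element of $\pi_6^0(E)$ has a unique expression
\[k\,i_3\nu'+u\,\te+\epsilon_1\,i_4\eta^2+\epsilon_2\,\te\eta,\qquad u,\epsilon_1,\epsilon_2\in\{0,1\}.\]
The first term is present when $E$ has a $3$-cell, and the second when $E=P^5(2^s)$. The third is present when $E$ is $S^4$, or is $P^5(2^s)$ or $C_r^s$ with $0<s<\infty$. The fourth is present when $E=C_r^s$ with $r<\infty$. If $\pi_3(E)=\Z/q\Z$, $q\geq0$, then $k$ is taken modulo $\gcd(6,q)$ for $E=C_r^s$ with $s\ge1$, and modulo $\gcd(12,q)$ otherwise.
\end{lemma}
\begin{proof}
The displayed elements lie in $\pi_6^0(E)$, because each factors through a space with $H^3=0$ or $H^4=0$. The assertion is clear for spheres. For $P^5(q)$ it follows from the stable exact sequence of the defining cofibration.

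Let $E=P^4(q)$, and let $F$ be the homotopy fibre of the pinch map $E\to S^4$. The total space $N$ of an $S^3$-bundle over $S^4$ with Euler number $q$ has the form $E\cup e^7$, and its projection extends the pinch map. Thus $F$ retracts onto its bottom sphere $S^3$. By the Wang sequence, $\widetilde H_*(F)$ is $\Z$ in degrees $3,6,9,\dots$ and zero otherwise, and $\Omega S^4\to F$ has degree $\pm q$ on $H_3$ and $H_6$. The relative Hurewicz theorem gives an exact sequence
\[0\to\pi_6(S^3)\to\pi_6(F)\to H_6(F)=\Z.\]
The boundary map from $\pi_7(S^4)=\Z\ev{\nu_4}\oplus\Z/12\ev{\Sigma\nu'}$ sends $\Sigma\nu'$ to $\pm q\nu'$, and sends $\nu_4$ to an element with Hurewicz image $\pm q$. So $i_3\nu'$ has order $\gcd(12,q)$, and it generates a subgroup of index at most $q$ in the image of $\pi_6(F)$. The class $\eta^2\in\pi_6(S^4)$ lifts to $E$ exactly when $q$ is even, and then $\te\eta$ is a lift of order two. Hence the displayed elements form a subgroup of index at most $q$ in $\pi_6(E)$. On the other hand, the cup product homomorphism $\pi_6(E)\to\Z/q$ is onto, by Poincar\'e duality in $N$. This settles $P^4(q)$.

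Let $E=C_r^s=Y\cup_\beta e^5$ with $s\ge1$. The generator of $\pi_6(E,Y)\cong\Z/2$ has boundary $\beta\eta=i_3\eta^2\ne0$, so $\pi_6(Y)\to\pi_6(E)$ is onto. By the Blakers--Massey description of the first nonzero triad group \cite{BM}, $\pi_7(E,Y)$ is generated by the image of $\pi_7(D^5,S^4)$ and the relative Whitehead product of the $5$-cell with $i_3$. Their boundaries are generated by $\beta\eta^2=6i_3\nu'$ and $[\beta,i_3]$. The latter is $0$ for $s=\infty$ and $\pm2^s[i_3,i_4]$ otherwise. By the Hilton--Milnor theorem,
\[\pi_6(E)\cong\pi_6(P^4(2^r))/\ev{6i_3\nu'}\oplus\Z/2\ev{i_4\eta^2}\oplus\Z/2^{\min(r,s)}\ev{[i_3,i_4]},\]
where the last two summands are absent if $s=\infty$. The product of the bottom class with the class dual to $i_4$, with coefficients $\Z/2^{\min(r,s)}$, is the last coordinate up to sign. For $r<\infty$, its product with the class dual to the $4$-cell of $P^4(2^r)$ is the homomorphism of the preceding paragraph. The lemma follows.
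\end{proof}

\begin{lemma}\label{lem:stable}
The stably trivial elements of $\pi_6^0(E)$ are the elements $a\circ\nu'$ with $a\in\pi_3(E)$ and $2a=0$. Each is killed by one suspension.
\end{lemma}
\begin{proof}
The coefficients $u,\epsilon_1,\epsilon_2$ are detected stably after collapsing the $3$-skeleton. The stable cofibre sequences show that $i_3\nu$ has order $\gcd(12,q)$ in $C_r^s$ with $s\ge1$, and order $\gcd(24,q)$ otherwise. Since $\nu'$ stabilizes to $2\nu$, the first claim follows from Lemma \ref{lem:groups}.

An element $a$ with $2a=0$ extends over $P^4(2)$, so it remains to show that $i_4\Sigma\nu'=0$ in $\pi_7(P^5(2))$. Localize at $2$ and use Toda's generators. Then
\[(2\iota_4)\circ\nu_4=2\nu_4\pm[\iota_4,\iota_4],\qquad[\iota_4,\iota_4]=\pm(2\nu_4-\Sigma\nu').\]
As $2i_4=0$, these give $2(i_4\nu_4)=[i_4,i_4]=2(i_4\nu_4)-i_4\Sigma\nu'$.
\end{proof}

\subsection{A lemma on the cup cube}

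Let $Q=P^3(2)\cup_{i_2\eta}e^4=\CP^2\cup_2e^3$, so that $\Sigma Q=C_1^\infty$. Let $x$ generate $H^2(Q;\Z/2)$. Restriction to $\CP^2$ shows that $\mathfrak P(x)$ is dual to the $4$-cell. Let $\chi\colon\pi_6^0(\Sigma Q)\to\Z/2$ be the coefficient of $i_3\nu'$; it is a homomorphism.

\begin{lemma}\label{lem:cube}\leavevmode
\begin{enumerate}[(1)]
\item If $2\le s\le\infty$ and $g\colon P^5(2^s)\to\Sigma Q$ has degree $n$ on the $5$-cell, then $n$ is even and $\chi(g\te)=n/2\bmod2$. In particular $\chi$ vanishes on $\Gamma(\Sigma Q)$.
\item For $\xi\in\pi_5(Q)$ we have $\chi(\Sigma\xi)=\ev{x^3,[e^6]}$, computed in $Q\cup_\xi e^6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\pi_4(\Sigma Q)=0$, the map $g$ factors through the pinch map to $S^5$, with the same degree modulo $4$. So assume $s=\infty$. The group $\pi_5(\Sigma Q)$ is generated by the image of $\pi_5(P^4(2))=\Z/4\ev{\te}$ and a coextension $\zeta\in\pi_5(\Sigma\CP^2)$ of degree $2$. We have $\chi(\te\eta)=0$. By \cite[Proposition 1.8]{Toda}, $\zeta\eta\in i_3\{\eta_3,2,\eta_4\}$, so $\chi(\zeta\eta)=1$.

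(2) As $\pi_3(P^3(2))=\Z/4\ev{i_2\eta}$, we have $\pi_3(Q)=0$, and every element of $\pi_4(Q)$ has degree divisible by $4$ on the $4$-cell. Thus $Q$ is the $4$-skeleton of a complex $K=K(\Z/2,2)$. Whitehead's exact sequence \cite{Wh50} identifies the image of $\pi_5(Q)\to\pi_5(K^{(5)})$ with $H_6(K;\Z)$, the image of $\xi$ corresponding to that of $[e^6]$. This group is $\Z/2$ \cite{EM}, and $x^3$ detects it, as $\CP^3$ shows.

Suppose $\ev{x^3,[e^6]}=0$. Then $\xi$ dies in $K^{(5)}$, so $\Sigma\xi$ dies in $\Sigma K^{(5)}$. By homotopy excision, $\Sigma\xi$ is a sum of elements $(\Sigma\gamma)\eta$, where the $\gamma\in\pi_4(Q)$ attach $5$-cells of $K$. Hence $\chi(\Sigma\xi)=0$ by (1).

Both sides of (2) are additive in $\xi$, so it remains to find one $\xi$ with $\chi(\Sigma\xi)=1$. Take the attaching map $S^5\to\CP^2\subset Q$ of $\CP^3$. Since $\Sigma\CP^3$ is the $7$-skeleton of $SU(4)$ and $\pi_6(SU(4))=0$, its suspension generates $\pi_6(\Sigma\CP^2)=\Z/6\ev{i_3\nu'}$.
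\end{proof}

\section{The attaching map of the top cell}\label{sec:top}

Write $M\simeq X\cup_he^6$, where the cells of $X$ other than the base point have dimensions $2,3,4$.

In the reduced Atiyah--Hirzebruch spectral sequence for $\pi_5^s(X)$, the leading term of $h$ is $\bar w\in H_4(X;\pi_1^s)$. If $w_2=0$, we define
\[e\in E^\infty_{3,2}=H_3(X;\pi_2^s)=H_3(M;\Z/2)\]
to be its next term. No differential enters or leaves this position, for dimensional reasons.

\begin{lemma}\label{lem:e}
If $M$ is a topological manifold with $w_2=0$, then $e=0$.
\end{lemma}
\begin{proof}
The manifold has a fundamental class in the homology theory of the Thom spectrum $\mathrm{MTopSpin}$, so $h$ maps to zero in that theory. As $\mathrm{BTopSpin}$ is $3$-connected, the unit of this spectrum is an isomorphism on $\pi_q$ for $q\le2$. It therefore induces an isomorphism on $E_{3,2}^\infty$.
\end{proof}

A \emph{splitting} is a homotopy equivalence $f\colon\Sigma X\to W=\bigvee_iE_i$ with each $E_i$ elementary. Put $\alpha_f=f\circ\Sigma h$, so that $\Sigma M\simeq W\cup_{\alpha_f}e^7$. We identify the homology of $X$ with that of $W$ by means of $f$. The $3$-cells $a_i$ of $W$ then generate a cyclic decomposition of $A$. For $k=\sum k_ia_i\in A$ put
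\[\nu'(k)=\sum_ik_i(a_i\circ\nu')\in\pi_6(W).\]
The subgroup $J$ is generated by $2A$ and the bottom cells of the summands $C_r^s$ with $s\ge1$. By Lemma \ref{lem:groups}, $k\mapsto\nu'(k)$ is a homomorphism with kernel $12A+6J$. Note that $\nu'(6A)\subseteq\Gamma(W)$.

\begin{proposition}\label{prop:top}
For every splitting $f$ we have
\begin{equation}\label{eq:alpha}
\alpha_f=\nu'(k)+\sum_ju_j\te_j+\varepsilon+\theta .
\end{equation}
Here $k\in A$, the index $j$ runs over the summands $P^5(2^{s_j})$, and $u_j\in\{0,1\}$. The term $\varepsilon$ is a sum of elements $i_4\eta^2$ and $\te\eta$, and $\theta$ is a sum of elements $[a_i,a_{i'}]\eta$ with $i<i'$. Thus $\varepsilon,\theta\in\Gamma(W)$. Moreover:
\begin{enumerate}[(1)]
\item $\bar w=\sum u_jz_j$, where $z_j$ is the $5$-cell of $P^5(2^{s_j})$, and $\kappa=k\bmod3A$.
\item If $w_3=0$, then $\omega_f=\sum u_jz_j$ is a mod $4$ cycle, and $c_{\omega_f}=k\bmod2A$.
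\item If $w_2=0$, then $\theta=0$, and the coefficients of $\varepsilon$ are the coordinates of $e$ with respect to the $4$-cells of $W$.
\item If $w_2=0$ and $e=0$, then $\alpha_f=\nu'(k)$, and the class of $k$ in $A/(12A+6J)$ does not depend on $f$.
\end{enumerate}
\end{proposition}

We define $p$ to be the class in (4).

\begin{proof}
The projection of $\alpha_f$ to $E_i$ lies in $\pi_6^0(E_i)$, because $\Sigma h$ is a suspension. Lemma \ref{lem:groups} gives the first three terms of \eqref{eq:alpha}.

Write $E_i=\Sigma F_i$. By the Hilton--Milnor theorem, the remaining components of $\alpha_f$ are the composites
\[S^5\xrightarrow{h}X\longrightarrow\Omega W\longrightarrow\Omega\Sigma(F_i\wedge F_{i'}),\qquad i<i',\]
where the middle map is adjoint to $f$. The factors of higher weight are $5$-connected and do not contribute. The $4$-skeleton of the last space is $S^4$ if $F_i$ and $F_{i'}$ both have a $2$-cell, and is a point otherwise. Since $\dim X\le4$, the composite is null or factors through $vh$ for a map $v\colon X\to S^4$. It thus contributes $0$ or $[a_i,a_{i'}]\eta$. If $w_2=0$, then $vh=0$, because $\Sq^2$ detects $\eta$. This proves \eqref{eq:alpha} and the first claim of (3). The second claim is the definition of $e$, computed in $W$.

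For (1), $\Sq^2$ on $H^5$ detects exactly the terms $\te_j$. Also $x^3=\mathcal P^1x$ on $H^2(M;\Z/3)$, and $\mathcal P^1$ carries the Thom class of $S^3\cup_{\nu'}e^7$ to the top class, as $p_1=4\equiv1\bmod3$.

For (2), $w_3=0$ says that $u_j=0$ whenever $s_j=1$, so $\omega_f$ is a mod $4$ cycle. Represent $x\in H^2(M;\Z/2)$ by a cellular map $\hat x\colon X\to Q\subset K(\Z/2,2)$, and put $g=(\Sigma\hat x)f^{-1}$. By Lemma \ref{lem:cube}(2),
\[\chi(g\alpha_f)=\chi(\Sigma(\hat xh))=\ev{x^3,[M]}.\]
When $u_j=1$, the degree of $g$ on $z_j$ is $\ev{\mathfrak P(x),z_j}$ modulo $4$. So \eqref{eq:alpha} and Lemma \ref{lem:cube}(1) give
\[\chi(g\alpha_f)=\ev{x,k}+\tfrac12\ev{\mathfrak P(x),\omega_f}.\]
Comparing the two expressions proves (2).

For (4), let $f'$ be another splitting, with bottom cells $a'_n$, and write $f'f^{-1}a_i=\sum_ng_{ni}a'_n$. The projection of $f'f^{-1}\nu'(k)$ to the summand containing $a_n'$ is $\sum_ik_ig_{ni}(a'_n\circ\nu')$. Since $\alpha_{f'}$ is the sum of its projections by (3), the same $k\in A$ serves for $f'$.
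\end{proof}

Any two lifts of $\bar w$ differ by $2y$ with $y\in H_4(M;\Z/2)$. Hence (2) also shows that \eqref{eq:c} is well defined and linear in $x$ for every lift, and
\begin{equation}\label{eq:change}
\ev{x,c_{\omega+2y}}=\ev{x,c_\omega}+\ev{x^2,y}.
\end{equation}

We shall change splittings by addition in the group $[\Sigma X,W]$. For any $\delta$ in this group, $(f+\delta)\Sigma h=\alpha_f+\delta\Sigma h$. If $\delta$ is zero on reduced integral homology, then $f+\delta$ is again a splitting.

\begin{lemma}\label{lem:remove}
Given a splitting $f$, there is a splitting $f'\colon\Sigma X\to W$ with $\alpha_{f'}=\alpha_f+\xi$ in each of the following cases:
\begin{enumerate}[(1)]
\item $w_2\ne0$ and $\xi\in\Gamma(W)$;
\item $w_3\ne0$ and $\xi\in\nu'(3A)+\Gamma(W)$;
\item $w_2=0$, $e\ne0$ and $\xi\in\nu'(6A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to write each generator $\xi$ as $\delta\Sigma h$ with $\delta$ homologically trivial.

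(1) Some $u_j$ is $1$, so there is $v\colon W\to S^5$ with $v\alpha_f=\eta$. For $\xi=\gamma\eta$ take $\delta=\gamma vf$.

(2) Some summand $P^5(2)$ has $u_j=1$. Let $v\colon W\to S^3$ be the projection to it, followed by an extension of $\eta\colon S^4\to S^3$. Then $v\alpha_f\in\{\eta_3,2,\eta_4\}=\{\pm3\nu'\}$. Take $\delta=\pm a_ivf$, and use (1) for $\Gamma(W)$.

(3) Choose a $4$-cell of $W$ which occurs in $e$. Pinch the $4$-skeleton onto this cell and compose with $\eta$. The result extends to $v\colon W\to S^3$, because the incidence numbers of the $5$-cells with this cell are even. By Proposition \ref{prop:top}(3), $v\alpha_f=\eta^3$. Take $\delta=a_ivf$.
\end{proof}

\section{Proof of Theorem \ref{thm:PD}}\label{sec:PD}

Write $M'\simeq X'\cup_{h'}e^6$ and fix a splitting $f'\colon\Sigma X'\to W$. Any equivalence $g\colon\Sigma X\to\Sigma X'$ gives a splitting $f=f'g$. We compare the expressions \eqref{eq:alpha} for $\alpha_f$ and $\alpha_{f'}$, using primes for the latter.

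\begin{proof}[Proof of Theorem \ref{thm:PD}(1)]
An equivalence $\Sigma M\to\Sigma M'$ may be taken cellular. After reversing the suspension coordinate if necessary, it has degree one. It restricts to an equivalence $g$ with $g\Sigma h=\Sigma h'$, so $\alpha_f=\alpha_{f'}$. By Proposition \ref{prop:top} and \eqref{eq:change}, its chain map preserves all the stated invariants.

Conversely, let $\varphi$ be given. There are no $5$-cells in $M$ or $M'$, so $\varphi$ restricts to an equivalence of the cellular chains of $X$ and $X'$. By Lemma \ref{lem:real} it is realized by an equivalence $g\colon\Sigma X\to\Sigma X'$. Proposition \ref{prop:top} gives $u_j=u_j'$ and $k'-k\in3A$. It gives $k'-k\in6A$ if $w_3=0$, and it gives $\varepsilon=\varepsilon'$ and $\theta=\theta'=0$ if $w_2=0$. Therefore
\[\alpha_{f'}-\alpha_f\in\begin{cases}\nu'(3A)+\Gamma(W),&w_3\ne0;\\ \Gamma(W),&w_3=0,\ w_2\ne0;\\ \nu'(6A),&w_2=0,\ e\ne0.\end{cases}\]
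In the remaining case $\alpha_{f'}=\alpha_f$, since $p$ is preserved. By Lemma \ref{lem:remove}, $\Sigma M\simeq W\cup_{\alpha_{f'}}e^7\simeq\Sigma M'$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PD}(2)]
An equivalence $\Sigma^nM\to\Sigma^nM'$ of degree one restricts to an equivalence $\Sigma^nX\to\Sigma^nX'$. By the Freudenthal theorem this desuspends to an equivalence $g\colon\Sigma X\to\Sigma X'$, since $\dim\Sigma X\le5$ and $\Sigma X'$ is $2$-connected. Then $\alpha_f$ and $\alpha_{f'}$ agree stably. Lemma \ref{lem:stable}, applied to each projection, gives
\[u_j=u_j',\qquad\varepsilon=\varepsilon',\qquad k'-k\in12A+6J+A[2].\]
As $A[2]\subseteq3A$, Proposition \ref{prop:top} and \eqref{eq:change} yield the required conditions.

Conversely, realize $\varphi$ by $g$ as before. There is $a\in A[2]$ such that $\alpha_{f'}+\nu'(a)-\alpha_f$ lies in the subgroup used in the proof of (1). Hence $\Sigma M$ is equivalent to the mapping cone of $\alpha_{f'}+\nu'(a)$. By Lemma \ref{lem:stable} the suspension of $\nu'(a)$ is zero, so $\Sigma^2M\simeq\Sigma^2M'$.
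\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:real}}\label{sec:mfd}

\subsection{The normal form}

For a splitting $f$, let $x_i\in H^2(M;\Z/2)$ be dual to the bottom cell of a summand $E_i=C_{r_i}^{s_i}$. These classes form a basis. The square $x_i^2$ is zero if $s_i=0$, and is dual to the $5$-cell of $E_i$ otherwise. Consequently
\begin{equation}\label{eq:U}
U(r,s)=\operatorname{span}\{x_i:(r_i,s_i)\succeq(r,s)\}.
\end{equation}
So $C_r^s$ occurs $m_{rs}$ times, and comparison of homology shows that $W$ is the wedge in Theorem \ref{thm:main}.

Let $g\colon E_i\to E_{i'}$ with $i\ne i'$. Then $f\pm g\,\mathrm{pr}_if$ is again a splitting, since it differs from $f$ on homology by a unipotent automorphism. This \emph{row operation} adds $\pm g\,\mathrm{pr}_i\alpha_f$ to $\alpha_f$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $w_2=0$, then $\alpha_f=\nu'(k)$ for every $f$, by Lemma \ref{lem:e}. We simplify \eqref{eq:alpha} in four steps.

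\emph{Step 1, for $w_2\ne0$.} By Proposition \ref{prop:top}(1) and duality, $\mu$ is the least $s_j$ with $u_j=1$. Row operations with the maps (c) leave a single nonzero $u_j$, on a summand $P^5(2^\mu)$. If $\mu=1$, Lemma \ref{lem:remove}(2) makes every $k_i$ even. If $\mu\ge2$, the map (d) sends $\te$ to an element whose coefficient of $i_3\nu'$ is odd. To see this, compose with the map (a) to $C_1^\infty$ and apply Lemma \ref{lem:cube}(1). We can therefore make $k_i$ even on every $C_r^s$ with $s+1\ge\mu$.

\emph{Step 2.} Using (a), arrange that the summands $C_r^s$ with odd $k_i$ have distinct and pairwise incomparable types. Let $\Lambda'$ be the set of these types, and let $R'$ be their largest first coordinate, or $0$ if there are none.

\emph{Step 3, for $w_2=0$.} On a summand $C_r^0$ we have $x_i^2=0$, so $k_i$ is even by Proposition \ref{prop:top}(2). The $2$-primary part of this component is thus $0$ or $i_3\eta^3$, and it vanishes if $r=1$. Using (b), remove it whenever $r\le R'+1$. Using (a), remove all remaining such terms except one with the largest $r$. Call this index $\rho'$, and put $\rho'=0$ if no term remains.

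\emph{Step 4.} Row operations with the maps (e) do not change the $2$-primary part of $\nu'(k)$. If the $3$-primary part is nonzero on some $C_\infty^s$, they concentrate it on any prescribed summand of this kind. Otherwise, if it is nonzero, they concentrate it on one $P^4(3^{t'})$ with $t'$ maximal among the nonzero components. By Proposition \ref{prop:top}(1) the result is $\pm4\jmath_t\nu'$. Replacing $f$ by $-f$ if necessary makes the sign positive.

Now $\alpha_f$ has the asserted form with $\Lambda',\rho'$ in place of $\Lambda,\rho$. This holds exactly if $w_2=0$, and modulo $\Gamma(W)$ otherwise. In the latter case Lemma \ref{lem:remove}(1) removes the error.

It remains to identify the parameters. For $\mu=1$ both $\Lambda$ and $\Lambda'$ are empty. Otherwise $\omega_f$ is a lift allowed in the definition of $\Lambda$. For $\mu\ge2$, another allowed lift differs from it by $2y$, where $y$ lifts to coefficients $\Z/2^{\mu-1}$. Such a $y$ annihilates $B_s$ for $s+1<\mu$, so by \eqref{eq:change} the choice does not matter. Proposition \ref{prop:top}(2) and \eqref{eq:U} now give $\Lambda=\Lambda'$.

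Finally let $w_2=0$ and $r>R+1$. A class $x\in H^2(M;\Z/2^r)$ vanishes modulo $4$ on the cells $\iota_{r',s'}$ with $(r',s')\in\Lambda$. Hence, if $x^2\equiv0\bmod2$, we have $\ev{x,p}\equiv2\ev{x,\iota_{\rho',0}}\bmod4$, read as zero when $\rho'=0$. This can be nonzero exactly when $r\le\rho'$. So $\rho=\rho'$.

(2) Equal tuples give equivalent suspensions by (1). Conversely, a chain equivalence as in Theorem \ref{thm:PD}(1) preserves everything used to define $\mathcal I$. For $\mu$, note that it is the largest index for which $\bar w$ lifts to $H_4(M;\Z/2^\mu)$.

(3) The terms $3\iota_{1,s}\nu'$ and $\iota_{2,0}\eta^3$ suspend to zero by Lemma \ref{lem:stable}, which gives sufficiency. For necessity use Theorem \ref{thm:PD}(2). Classes in $V_2$ vanish on $A[2]$, so the part of $\Lambda$ with $r\ge2$ is preserved, and hence so is $\max(R,1)$. The modified $\rho$ is defined like $\rho$, but with $r>\max(R,1)+1$. It is preserved because, for $r\ge3$, classes in $H^2(M;\Z/2^r)$ vanish on $A[2]$ modulo $4$.
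\end{proof}

\subsection{Realization}

On $V=H^2(M;\Z/2)=\Hom(A,\Z/2)$ consider the bilinear form $b_M(x,y)=\ev{x^2y,[M]}$.

\begin{proposition}\label{prop:real}
Let $A$ be finitely generated, let $d\geq0$ be even, and let $k\in A$. Let $w\in V=\Hom(A,\Z/2)$, and let $b$ be a bilinear form on $V$. In each of the following cases there is a smooth simply-connected closed $6$-manifold $M$ with $H_2(M)=A$, third Betti number $d$, $w_2=w$ and $b_M=b$.
\begin{enumerate}[(1)]
\item $w=0$, $b$ is symmetric, and $b(x,x)=\ev{x,k}$ for all $x$. One can arrange that $p$ is the class of $k$.
\item $w\ne0$ and $b(-,w)=0$. One can arrange that $\kappa=k\bmod3A$. If a lift $\tilde w\colon A\to\Z/4$ of $w$ is given, one can also arrange that $c_{\tilde w\cap[M]}=k\bmod2A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider closed oriented smooth $6$-manifolds with a map to $K(A,2)$ which pulls $w$ back to $w_2$. Their normal bundles lift to the homotopy pullback $\mathcal B$ of $BSO\to K(\Z/2,2)\leftarrow K(A,2)$, which is simply-connected with $\pi_2(\mathcal B)=A$. By surgery below the middle dimension \cite{Kreck}, each is bordant over $\mathcal B$ to a simply-connected manifold with $H_2\cong A$. By \cite[Theorem 1]{Wall66}, the latter is a connected sum of copies of $S^3\times S^3$ and a manifold with finite $H_3$. So we may give it third Betti number $d$ without changing the bordism class.

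The numbers defining $b_M$, $\kappa$ and $c$ are additive bordism invariants. In the spin case so is the image of $\bar p$ in $A$, and $\bar p$ represents $p$ (Section \ref{sec:p}). It therefore suffices to realize generators.

(1) Map $\CP^3$ to $K(A,2)$ so that the class of a line goes to $a\in A$. This realizes $(b,k)=(a\otimes a,a)$. The forms $a\otimes a$ span the symmetric forms. A pair with $b=0$ has $k\in2A$, and $(0,2a)=2(a\otimes a,a)$. So these pairs generate.

(2) Map $\CP^2\times S^2$ so that the two standard generators of $H_2$ go to $a,a'$, where $w(a)=1$ and $w(a')=0$. Then $b(x,y)=x(a)y(a')$. The elements with $w(a)=1$ generate $A$, so these forms span all $b$ with $b(-,w)=0$. Next, the smooth quadric in $\CP^4$ has $w_2\ne0$, and its $H^2$ has a generator of cube $2$. Send the dual generator of $H_2$ to $a$, where $w(a)=1$. This gives $b=0$, $\kappa=-a$ and $c=a\equiv-a\bmod2A$. These examples adjust $(\kappa,c)\in A/6A$ arbitrarily.
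\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By duality, $B_s$ is the annihilator of $V_{s+1}$ for finite $s$. Likewise the basis $x_i$ gives
\begin{equation}\label{eq:rank}
\operatorname{rank}\big(b_M|_{V_r\times V_s}\big)=\sum_{r'\ge r,\ s'\ge s}m_{r's'}\qquad(1\le r,s\le\infty).
\end{equation}

\emph{Necessity.} The intersection form on $H^3(M;\Q)$ is skew-symmetric, so $d$ is even. The rest of conditions 1 and 2, and the condition on $\rho$, follow from the proof of Theorem \ref{thm:main}.

Let $w_2=0$. Then $x^2y+xy^2=\Sq^2(xy)+\Sq^1(x\Sq^1y)=0$, so $b_M$ is symmetric, and $m_{rs}=m_{sr}$ by \eqref{eq:rank}. If $r>s$ and $x\in U(r,s)$, then $x\in V_{s+1}$ and $x^2\in B_s$, so $x^3=0$. Hence $r\le s$ on $\Lambda$.

If $(r,r)\notin\Lambda$, it follows that $b_M$ is alternating on $U(r,r)$, and so has even rank there. For $r=\infty$ this rank is $m_{rr}$ by \eqref{eq:rank}. For finite $r$, the space $U(r,r)$ is the orthogonal complement of $V_{r+1}$ in $V_r$, and the radical of $V_r$ is $U(r,r-1)$. So the radical of $U(r,r)$ is $U(r+1,r)+U(r,r-1)$, which has codimension $m_{rr}$ by \eqref{eq:U}.

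\emph{Sufficiency for $\mu\ne0$.} Form the wedge $W$ prescribed by the tuple. By condition 1 we may identify both $H_3(W)$ and $H^5(W)$ with $A$. Put $b(x,y)=y(\Sq^2x)$. Let $w$, and $\tilde w$ if $\mu\ge2$, be the reductions of the coordinate of $H^5(W)$ belonging to one summand $P^5(2^\mu)$. Then $b(-,w)=0$. Apply Proposition \ref{prop:real}(2) with $k=4\jmath_t+3\sum_\Lambda\iota_{r,s}$. The resulting manifold has the same $\Sq^2$ on $H^2$ as $W$ has on $H^3$. Thus \eqref{eq:U} applies and gives the prescribed tuple.

\emph{Sufficiency for $\mu=0$.} We build $A/T_{\ne2}$ and $b$ as an orthogonal sum of the following blocks, writing $b$ in the dual basis.
\begin{itemize}
\item For $1\le r<s$, take $m_{rs}$ copies of $\Z/2^r\oplus\Z/2^s$ with matrix $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. If $(r,s)\in\Lambda$, use $\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$ on one copy.
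\item Take $(\Z/2^r)^{m_{rr}}$ with the identity matrix if $(r,r)\in\Lambda$, and with a nonsingular alternating matrix otherwise.
\item Take $(\Z/2^r)^{m_{r0}}$ with the zero matrix.
\end{itemize}
Conditions 1 and 3 ensure that this is possible and gives the right group. Let $a$ be the sum of the generators with diagonal entry $1$. Let $a'$ generate a summand $\Z/2^\rho$ in a zero block, and let $a''$ generate a summand $\Z/3^t$ of $A$; these are zero if $\rho=0$ or $t=0$, respectively. Apply Proposition \ref{prop:real}(1) with $k=3a+6a'+4a''$.

By \eqref{eq:rank} the numbers $m_{rs}$ are as prescribed. The spaces $U(r',s')$ split over the blocks. The function $b(x,x)$ is nonzero only on the blocks attached to some $(r,s)\in\Lambda$. On such a block it is nonzero on $U(r',s')$ exactly when $(r,s)\succeq(r',s')$. So $\Lambda$ is as prescribed. The values of $\rho$ and $t$ are read off from $k$ as in the proof of Theorem \ref{thm:main}.
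\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The criterion in Theorem \ref{thm:PD}(2) does not depend on $n$. If $A$ has no summand $\Z/2$ or $\Z/4$, then $A[2]\subseteq12A$, and it coincides with the criterion in Theorem \ref{thm:PD}(1).

(2) Take $A=\Z/4$, $m_{20}=1$, $d=t=\mu=0$, $\Lambda=\emptyset$, and $\rho=0$ or $2$. Both tuples are realized by Theorem \ref{thm:real}. Apply Theorem \ref{thm:main}(2) and (3).

(3) Take $m_{rr}=1$ for $1\le r\le n$, $\Lambda=\{(1,1),\dots,(n,n)\}$, and all other parameters zero. In a nontrivial decomposition $\Sigma M\simeq Y\vee Y'$, one summand has $H_7=0$ and is therefore a wedge of elementary complexes. This gives a splitting for which $\alpha_f$ has zero component in some $C_r^r$. By \eqref{eq:U} and Proposition \ref{prop:top}(2), $c_0$ then vanishes on $U(r,r)$, contrary to $(r,r)\in\Lambda$.
\end{proof}

\section{A quarter of the first Pontryagin class}\label{sec:p}

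Manifolds in this section are smooth and spin, and $\lambda=\frac{p_1}2$ is the spin characteristic class. We use the quadratic linking function of a spin $7$-manifold (cf. \cite{Wall67,HS}), whose construction we recall.

Regard the Bockstein map $K'=K(\Q/\Z,3)\to K=K(\Z,4)$ as an inclusion. Since $K'$ is rationally acyclic, a generator of $H^4(K;\Z)$ lifts uniquely to a class $a\in H^4(K,K';\Q)$. Choose its sign so that its reduction modulo $\Z$ is the coboundary of the fundamental class of $K'$. Let $Z$ be an $8$-manifold with boundary $N$, and let $(Z,N)\to(K,K')$ restrict to $x\in H^3(N;\Q/\Z)$. Then
\begin{equation}\label{eq:link}
\ev{az,[Z,N]}\equiv\ev{xz,[N]}\bmod\Z\qquad\text{for }z\in H^4(Z;\Z).
\end{equation}
We have $\OS_7=0$ and, by stability, $\rOS_7(K)\cong H_3(\mathrm{BSpin})=0$. So every closed $(N,x)$ bounds such a $Z$. Put
\[q(N,x)=\tfrac12\ev{a(\lambda(Z)-a),[Z,N]}\in\Q/\Z.\]
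For closed $Z$ the right side is an integer, because $\lambda$ reduces to the Wu class $v_4$. Thus $q$ is a well-defined homomorphism on $\OS_7(K')$.

Since $\OS_7(K\times K)=0$ as well, two classes $x,y$ extend over a common $Z$. With $\beta$ the Bockstein, \eqref{eq:link} gives
\begin{equation}\label{eq:q}
\begin{aligned}
q(N,x+y)&=q(N,x)+q(N,y)\pm\ev{x\beta y,[N]},\\
2q(N,x)&=\ev{x\lambda,[N]}\pm\ev{x\beta x,[N]}.
\end{aligned}
\end{equation}
If $x$ is the reduction of a rational class $\tilde x$, we may take $a$ to be the coboundary of $\tilde x$. Then $a^2=0$, and
\begin{equation}\label{eq:rat}
q(N,x)=\tfrac12\ev{\tilde x\lambda,[N]}.
\end{equation}

Let $M$ be a closed $6$-manifold and $A=H_2(M)$. For $x\in H^2(M;\Q/\Z)=\Hom(A,\Q/\Z)$, let $\sigma x\in H^3(S^1\times M;\Q/\Z)$ be its product with the class of the circle, which carries the bounding spin structure. By \eqref{eq:q}, $x\mapsto q(S^1\times M,\sigma x)$ is additive, and its double is evaluation on $\lambda\cap[M]$. It is therefore evaluation on an element $\bar p$ of the profinite completion $\widehat A$, with $2\bar p\in A$. As $\widehat A/A$ is torsion-free, $\bar p\in A$. Thus
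\[\ev{x,\bar p}=q(S^1\times M,\sigma x),\qquad2\bar p=\lambda\cap[M].\]
By construction, for a map $M\to K(A',2)$ the image of $\bar p$ in $A'$ is an additive spin bordism invariant. For $\CP^3$ the second formula shows that $\bar p$ is the class of a line.

\begin{proposition}\label{prop:p}
If $M$ is a smooth simply-connected closed spin $6$-manifold, then $p$ is the class of $\bar p$ in $A/(12A+6J)$.
\end{proposition}
\begin{proof}
Put $L=P^4(12)\cup_{i_3\nu'}e^7$, and let $y\in H^3(L;\Q/\Z)$ take the value $\frac1{12}$ on the bottom cell. We claim that
\begin{equation}\label{eq:deg}
q(N,g^*y)=\tfrac1{12}\deg g\qquad\text{for every }g\colon N^7\to L.
\end{equation}
Let $E$ be the $3$-plane bundle over $S^4$ with $p_1=4$. The sphere bundle $N_0$ of $E\oplus\mathbb R$ maps with degree one to the Thom space $S^3\cup_{\nu'}e^7\subset L$. The product of the Thom class with $\lambda(N_0)$ evaluates to $2$, so \eqref{eq:rat} gives $q=\frac1{12}$ for this map. It remains to treat bordism classes of degree zero. These come from $\rOS_7(P^4(12))$. As $\OS_3=0$ and $\OS_4$ is generated by the $K3$ surface, this group is generated by $S^3\times K3\to S^3$. Since $\ev{\lambda,[K3]}=\pm24$, formula \eqref{eq:rat} gives $q=0$ there. This proves \eqref{eq:deg}.

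Now choose a splitting, so that $\Sigma M\simeq W\cup_{\nu'(k)}e^7$. Let $x\colon A\to\Q/\Z$ vanish on $12A+6J$. Then $x=\frac1{12}x'$ for a homomorphism $x'\colon A\to\Z/12$. Its mod $2$ reduction vanishes on $J$, and hence has square zero. By Lemma \ref{lem:real}, $x'$ is induced by a map $W\to P^4(12)$. This map sends $\nu'(k)$ to $x'(k)\,i_3\nu'$, so it extends to a map $\Sigma M\to L$ whose degree is $x'(k)$ modulo $12$. Compose with the collapse $S^1\times M\to\Sigma M$ and apply \eqref{eq:deg}:
\[\ev{x,\bar p}=q(S^1\times M,\sigma x)=\tfrac1{12}x'(k)=\ev{x,k}.\]
Such characters $x$ separate the points of $A/(12A+6J)$, so $\bar p$ and $k$ have the same class.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} A.~L. Blakers and W.~S. Massey, \emph{The homotopy groups of a triad. III}, Ann. of Math. \textbf{58} (1953), 409--417.
\bibitem{Chang} S.~C. Chang, \emph{Homotopy invariants and continuous mappings}, Proc. Roy. Soc. London Ser. A \textbf{202} (1950), 253--263.
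\bibitem{CS} T. Cutler and T. So, \emph{The homotopy type of a once-suspended $6$-manifold and its applications}, arXiv:2109.12415.
\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$. II}, Ann. of Math. \textbf{60} (1954), 49--139.
\bibitem{HS} M.~J. Hopkins and I.~M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.
\bibitem{Huang} R. Huang, \emph{Suspension homotopy of $6$-manifolds}, Algebr. Geom. Topol. \textbf{23} (2023), 439--460.
\bibitem{Kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.
\bibitem{LPW} P. Li, J. Pan and J. Wu, \emph{Cohomotopy sets of $(n-1)$-connected $(2n+2)$-manifolds for small $n$}, arXiv:2410.16055.
\bibitem{LZ23} P. Li and Z. Zhu, \emph{Suspension homotopy of $(n-1)$-connected $(2n+2)$-dimensional Poincar\'e duality complexes}, arXiv:2306.12869.
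\bibitem{LZ24} P. Li and Z. Zhu, \emph{The homotopy types of suspended simply-connected $6$-manifolds}, arXiv:2402.02450.
\bibitem{ST} T. So and S. Theriault, \emph{The suspension of a $4$-manifold and its applications}, arXiv preprint, 2019.
\bibitem{Toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton Univ. Press, 1962.
\bibitem{Wall66} C.~T.~C. Wall, \emph{Classification problems in differential topology. V}, Invent. Math. \textbf{1} (1966), 355--374.
\bibitem{Wall67} C.~T.~C. Wall, \emph{Classification problems in differential topology. VI}, Topology \textbf{6} (1967), 273--296.
\bibitem{Wh48} J.~H.~C. Whitehead, \emph{The homotopy type of a special kind of polyhedron}, Ann. Soc. Polon. Math. \textbf{21} (1948), 176--186.
\bibitem{Wh50} J.~H.~C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. \textbf{52} (1950), 51--110.
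\bibitem{ZP} Z. Zhu and J. Pan, \emph{$2$-local unstable homotopy groups of indecomposable $\mathbf A_3^2$-complexes}, arXiv:2302.05591.
\bibitem{Zhubr} A.~V. Zhubr, \emph{Closed simply connected six-dimensional manifolds: proofs of classification theorems}, Algebra i Analiz \textbf{12} (2000), no.~4, 126--230.
\end{thebibliography}

\end{document}
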